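# Least photon reabsorption in the optical loading of a continuous-wave atom laser

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optical pumping can replenish a condensate only if the spontaneous photons escape from the trap. In this paper we minimize their reabsorption cross section over all time dependences of the intensity and phase of the pump, at a given mean pumping time $T$. For atoms outside the laser field we find the optimal strong pump, which improves on the Autler-Townes scheme by a factor $2(\Gamma T-1)$, where $\Gamma$ is the natural linewidth. For illuminated atoms with a two-photon mismatch $\Delta$ we construct a chirped pump that replaces the *festina lente* suppression $(\Delta T)^{-2}$ by $\kappa(\Delta T)^{-4}$, with $0.237<\kappa<0.246$. We prove that neither the exponent nor the constant can be improved. We also obtain the optimum at zero mismatch and for a Doppler-broadened cloud.

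## I. Introduction

A continuous-wave atom laser needs a steady supply of atoms to offset output coupling and loss [1]. A condensate has been pumped optically for a limited time [2], and one has been sustained indefinitely in strontium [3]. Atoms can be captured in a conservative trap by spontaneous emission, but each photon may then be absorbed by an atom that is already trapped. This heats the cloud and depletes the condensate.

Bhongale and Holland [4] proposed to avoid this by pumping the incoming atoms with a strong focused laser. The emission line splits into an Autler-Townes doublet, which is off resonance for atoms outside the focus. Their spectra indicate that reabsorption can be small if the field rises quickly. They did not evaluate it, and they set aside the atoms inside the focus. Every photon starts among those atoms, however, so they matter whenever the illuminated region is optically thick.

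In this paper we determine how small the reabsorption can be made in this scheme, both outside and inside the laser field. Let $R$ be the cross section in units of its resonant value. Minimizing over all pumps, we obtain four results.

1. Outside the field, the least $R$ is asymptotic to $\Gamma^2/[\Omega_m^2(\Gamma T-1)]$ at large peak Rabi frequency $\Omega_m$.
2. Inside the field, with no two-photon mismatch between emitter and absorber, the least $R$ at transfer efficiency $P$ is $(1-\sqrt{1-P})/2$. Every pump with $P=1$ gives $R=1/2$.
3. Inside the field, with a sharp mismatch $\Delta\ne0$, the least $R$ is asymptotic to $\kappa/(\Delta T)^4$ at large $T$. This is our main result.
4. Inside the field, with mismatches distributed with density $\rho$, the least mean $R$ is asymptotic to $\pi\rho(0)/2T$.

The closest earlier work is that of Cirac, Lewenstein and Zoller [5] and of Castin, Cirac and Lewenstein [6]. Reabsorption by illuminated atoms is a resonant two-photon process that survives at large laser detuning. These authors showed that it is suppressed when the pumping is slow compared with the motional frequencies. This *festina lente* regime has been observed [7] and used to reach condensation by laser cooling [8]. Its suppression is linear in the pumping rate for a Doppler-broadened cloud, and quadratic for a single mismatch. Other remedies use spatial interference in the pump [9], bosonic enhancement [10] or a small branching ratio [11]. We know of no previous optimization over pulse shapes. Our pump exploits the absorption zero of electromagnetically induced transparency (EIT) [12]. Matching a light shift to a motional frequency is familiar from EIT cooling [13], and computing a pump from a prescribed photon is standard in quantum memories [14].

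## II. The Model

We take the three-level atom of Ref. [4]. A laser couples the ground state $|g\rangle$ to the excited state $|e\rangle$, which decays at rate $\Gamma=2\gamma$ to the trap state $|t\rangle$. As in that work, decay from $|e\rangle$ to $|g\rangle$ is neglected. With $\hbar=1$ and $\Pi=|e\rangle\langle e|$, an incoming atom that has not yet emitted obeys

$$
\dot\psi=-(iH+\gamma\Pi)\psi,\qquad H=\tfrac12\left(\Omega|e\rangle\langle g|+\Omega^*|g\rangle\langle e|\right),\qquad\psi(0)=|g\rangle. \tag{1}
$$

The Rabi frequency $\Omega(t)$ is an arbitrary complex function, whose phase includes any detuning or chirp. The photon amplitude is $\phi=\sqrt\Gamma\,\psi_e$, and $p=|\phi|^2$ is the distribution of emission times. With $A=\|\psi\|^2$, the efficiency and the mean pumping time are

$$
P=1-A(\infty),\qquad T=\int_0^\infty A\,dt .
$$

Except in Sec. IV we take $T$ finite, so that $P=1$.

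Now consider a distant atom in $|t\rangle$. To first order in the dipole-dipole coupling [15], its amplitudes in $|g\rangle$ and $|e\rangle$ are a geometrical factor times a vector $\chi$, where

$$
\dot\chi=-(iH+iV+\gamma\Pi)\chi+\gamma\psi_e|e\rangle,\qquad\chi(0)=0. \tag{2}
$$

Here $V$ is the difference between the Hamiltonians of absorber and emitter. Outside the laser field $V=-H$. Inside a uniform field $V=\Delta|g\rangle\langle g|$. The mismatch $\Delta$ consists of the difference in Zeeman shifts and the Doppler term $(\mathbf k-\mathbf k_L)\cdot(\mathbf v'-\mathbf v)$. In this term $\mathbf k$ and $\mathbf k_L$ are the wave vectors of photon and laser, $\mathbf v'$ is the velocity of the absorber, and $\mathbf v$ is the final velocity of the emitter. The corresponding shift of $|e\rangle$ is taken to be negligible compared with $\Gamma$.

The absorber is disturbed if it scatters the photon or is left outside $|t\rangle$. With $y=\sqrt\Gamma\,\chi_e$ and $C=\|\chi\|^2$, the cross section per emitted photon is

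$$
R=\frac1P\left[\int_0^\infty|y|^2dt+C(\infty)\right]. \tag{3}
$$

A monochromatic resonant photon and an undriven atom give $y=\phi$ and $R=1$.

Let $B=\langle\psi|\chi\rangle$. The pump cancels from the derivatives of the three scalar products:

$$
\dot A=-p,\qquad\dot B=\tfrac12p-\phi^*y-i\langle\psi|V|\chi\rangle,\qquad\dot C={\rm Re}(\phi^*y)-|y|^2. \tag{4}
$$

The last equation gives the optical theorem

$$
PR={\rm Re}\int_0^\infty\phi^*y\,dt, \tag{5}
$$

and the Cauchy-Schwarz inequality then gives $R\le1$.

To construct pumps we prescribe a mixing angle $0\le\theta(t)<\pi/2$, with $\theta(0)=0$, and a photon detuning $\nu(t)$. We set $\dot A=-\Gamma A\sin^2\theta$ and

$$
\psi_e=\sqrt A\,\sin\theta\;e^{-i\int\nu\,dt},\qquad\psi_g=\sqrt A\,\cos\theta\;e^{-i\int\nu\tan^2\theta\,dt},\qquad\Omega=\frac{2i(\dot\psi_e+\gamma\psi_e)}{\psi_g}. \tag{6}
$$

The $e$ component of Eq. (1) holds by the definition of $\Omega$. The $g$ component becomes $\psi_g^*\dot\psi_g=-(\dot\psi_e^*+\gamma\psi_e^*)\psi_e$. Its real part is the equation for $A$, and its imaginary part is satisfied by the chosen phases. Thus Eq. (6) is an exact solution, with pumping rate $W=\Gamma\sin^2\theta$ and light shift $\nu\tan^2\theta$.

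## III. Effect of time dependent $\Omega$ on atoms outside the laser field

For $V=-H$, Eq. (2) is a Lorentzian filter. In terms of the normalized spectrum $S(\omega)$ of $\phi$,

$$
R=\int S(\omega)\,\frac{\gamma^2}{\gamma^2+\omega^2}\,d\omega. \tag{7}
$$

We first evaluate this for the fast-rising pump of Ref. [4]. If $\Omega=\Omega_me^{-i\delta t}$ is switched on at $t=0$, then

$$
S(\omega)=\frac{\Gamma}{2\pi}\,\frac{\Omega_m^2/4}{|(\omega-\delta)(\omega+i\gamma)-\Omega_m^2/4|^2},
$$

and contour integration gives

$$
R=\frac{2\Gamma^2(2\Gamma^2+\Omega_m^2)}{(2\Gamma^2+\Omega_m^2)^2+16\Gamma^2\delta^2},\qquad T=\frac2\Gamma+\frac{\Gamma^2+4\delta^2}{\Gamma\Omega_m^2}. \tag{8}
$$

At fixed $T$ and large $\Omega_m$ this is $R\simeq2\Gamma^2/\Omega_m^2$, whatever the detuning.

Now let the pump be arbitrary, with $|\Omega|\le\Omega_m$. Since $\dot\psi_e+\gamma\psi_e=-i\Omega\psi_g/2$ and $\int|\psi_g|^2dt=T-1/\Gamma$, Parseval's theorem gives

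$$
\int S(\omega)(\gamma^2+\omega^2)\,d\omega=\frac\Gamma4\int|\Omega\psi_g|^2dt\le\frac{\Omega_m^2}{4}(\Gamma T-1).
$$

By Cauchy-Schwarz, the product of this integral and that in Eq. (7) is at least $\gamma^2$. Hence every pump obeys

$$
R\ge\frac{\Gamma^2}{\Omega_m^2(\Gamma T-1)}. \tag{9}
$$

The bound is approached by populating a single dressed state. In Eq. (6) take $\nu>0$ constant, and let $\theta$ rise linearly to a final value $\theta_0$ in a time $t_0$. Then $\Omega_m=2\nu\tan\theta_0+O(1)$ as $\nu\to\infty$. Writing $\psi_e=fe^{-i\nu t}$, we have

$$
\frac{\gamma-i\nu}{\gamma}\,e^{i\nu t}\chi_e=f-(\partial_t+\gamma-i\nu)^{-1}\dot f .
$$

The last term tends to zero in mean square, by dominated convergence in the frequency domain. Therefore $\nu^2R\to\gamma^2$, and $\Omega_m^2R\to\Gamma^2\tan^2\theta_0$. Since $\Gamma T-1\to\cot^2\theta_0$ as $t_0\to0$, Eq. (9) is asymptotically sharp for every $T>1/\Gamma$.

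At equal peak intensity and equal pumping time, the gain over Eq. (8) tends to $2(\Gamma T-1)$. This factor is at least 2 at every $T$ that the doublet can reach.

## IV. Effect of time dependent $\Omega$ on atoms inside the laser field

Let $V=0$. Integrating Eq. (4) and using Eq. (5), we find

$$
{\rm Re}\,B(\infty)=P\left(\tfrac12-R\right),\qquad C(\infty)=PR-\int|y|^2dt\le PR(1-R).
$$

The inequality uses $(PR)^2\le P\int|y|^2dt$. Substituting in $|B|^2\le AC$ gives $P(\frac12-R)^2\le(1-P)R(1-R)$, which rearranges to

$$
|1-2R|\le\sqrt{1-P}. \tag{10}
$$

In particular, **every pump that completes the transfer gives $R=1/2$**. The Autler-Townes splitting offers these atoms no protection, and neither does any other modulation. This extends the detuning independence of Ref. [6] to arbitrary pulses, and resembles the control independence of retrieval from a quantum memory [14]. It is in line with the observation that frequency modulation without spatial modulation does not reduce reabsorption [9].

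The lower limit in Eq. (10) is attained by the $2\pi$ hyperbolic secant pulse [16], started in the remote past. For $\Omega=2\lambda\,{\rm sech}\,\lambda t$ with $\lambda\ge\gamma$, substitution verifies that

$$
\psi_g=\frac{\gamma-\lambda\tanh\lambda t}{\lambda+\gamma},\qquad\psi_e=-\frac{i\lambda\,{\rm sech}\,\lambda t}{\lambda+\gamma},\qquad\chi=-\gamma\,\frac{\partial\psi}{\partial\gamma}.
$$

Hence $\sqrt{1-P}=(\lambda-\gamma)/(\lambda+\gamma)$ and $R=\gamma/(\lambda+\gamma)=(1-\sqrt{1-P})/2$.

## V. Effect of a finite two-photon mismatch

At unit efficiency, illuminated atoms can therefore be protected only through a mismatch. Fix $\Gamma$ and $\Delta\neq0$, and let $R_{\min}(T)$ be the infimum of $R$ over all pumps with mean time at most $T$. We will show that

$$
\lim_{T\to\infty}(\Delta T)^4R_{\min}(T)=\kappa\equiv\inf_uJ[u],\qquad J[u]=\int_0^1u'^2\,dx\;\left(\frac12\int_0^1\sqrt{\frac xu}\,dx\right)^{4}. \tag{11}
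$$

The infimum is over nonzero $u\ge0$ with square-integrable derivative and $u(0)=u(1)=0$.

**The pump.** The idea is to hold the light shift constant while the pumping rate changes. If that shift equals $\Delta$, the photon stays on the EIT resonance of the absorber.

Choose a light shift $E\ne0$ and a smooth profile $w(\tau)$. We require that $w(0)=w'(0)=0$, that $w>0$ for $\tau>0$, and that $w$ be constant at large $\tau$. For a small rate $\epsilon$ and $t\ge0$, we set in Eq. (6)

$$
W(t)=\Gamma\sin^2\theta=\epsilon\,w(\epsilon t)+\epsilon^3/\Gamma^2,\qquad\nu=E\cot^2\theta. \tag{12}
$$

To leading order the detuning is $E\Gamma/W$ and $|\Omega|=2|E|\sqrt{\Gamma/W}$. The small offset in $W$ keeps both finite.

This main stage is preceded by a preparation during $-1/\Gamma<t<0$. The atom starts in $|g\rangle$, and $\theta$ rises linearly from zero to its value $\theta_0$ at $t=0$, with $\nu$ held at $\nu_0=E\cot^2\theta_0$. All orders below refer to $\epsilon\to0$ at fixed $\Gamma$, $E$ and $w$.

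**Response of the absorber.** For use in Sec. VI we allow complex $\Delta\ne0$ with ${\rm Im}\,\Delta\le0$. Suppose that a trial solution $\tilde\chi$ satisfies Eq. (2) up to a residual $r(t)$ and some jumps. Then

$$
\left[\Gamma\int|\chi_e-\tilde\chi_e|^2dt+\lim_{t\to\infty}\|\chi-\tilde\chi\|^2\right]^{1/2}\le\int\|r\|\,dt+\sum\|{\rm jumps}\|. \tag{13}
$$

Indeed, the error is a superposition of source-free solutions launched by the residual and the jumps. For each of these, the probability emitted plus the probability remaining is at most the initial squared norm. The triangle inequality gives Eq. (13).

During the preparation take $\tilde\chi=\gamma\psi_e|e\rangle/(\gamma-i\nu_0)$. Here $\psi_e=O(\theta_0)$ and $\Omega=O(\nu_0\theta_0)$. The trial solution and its $e$ residual are $O(\theta_0/\nu_0)$, and its $g$ residual is $O(\theta_0^2)$. All three are $O(\epsilon^3)$.

In the main stage define

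$$
m=\tan^2\theta=\frac W{\Gamma-W},\qquad\alpha=\frac W2+\frac{\dot W}{2(\Gamma-W)},\qquad a=\alpha+iE .
$$

Equations (1) and (6) give $\dot\psi_g=-a\psi_g$ and $\dot\psi_e+\gamma\psi_e=(a^*/m)\psi_e$. Writing $\chi_e=h\psi_e$ and $\chi_g=(h-s)\psi_g$ turns Eq. (2) into

$$
\dot h=\gamma-\frac{a^*}{m}s,\qquad\dot h-\dot s=-as-i\Delta(h-s),
$$

or equivalently

$$
s=\frac{m(\gamma-\dot h)}{a^*},\qquad h=\Phi[h]\equiv\left(1-\frac E\Delta\right)s+\frac i\Delta\left(\dot h-\dot s+\alpha s\right). \tag{14}
$$

For any trial $h$, we define $s$ by the first equation. The $e$ residual then vanishes, and the $g$ residual is $i\Delta(h-\Phi[h])\psi_g$.

Say that a function has order $n$ if it and each of its derivatives with respect to $\epsilon t$ are $O(\epsilon^n)$, uniformly for $t\ge0$. Then $m$, $\alpha$ and $\Phi[0]$ have order one, and $1/a^*$ has order zero. The map $\Phi$ is affine. Its linear part involves only time derivatives of $h$, so it raises the order by one. Three iterations of $\Phi$, starting from zero, therefore give an $h$ for which $h-\Phi[h]$ has order four.

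Since $\int|\psi_g|dt=O(1/\epsilon)$, the integrated residual is $O(\epsilon^3)$. Up to $O(\epsilon^3)$, both $h$ and $s$ are linear combinations of $W$, $W^2$ and $\dot W$. These are all $O(\epsilon^3)$ at $t=0$, so the jump there is also $O(\epsilon^3)$. The trial solution vanishes as $t\to\infty$. By Eq. (13), $y=h\phi$ up to an error $O(\epsilon^3)$ in root mean square, and $C(\infty)=O(\epsilon^6)$.

To lowest order $s=iW/2E$, so that

$$
h=\frac{iW}2\left(\frac1E-\frac1\Delta\right)+O(\epsilon^2). \tag{15}
$$

For real $\Delta$ this gives

$$
R=\frac14\left(\frac1E-\frac1\Delta\right)^2\int pW^2dt+O(\epsilon^3).
$$

A far-detuned pump has $|E|\gg|\Delta|$, and Jensen's inequality gives $\int pW^2dt\ge T^{-2}$. We thus recover the *festina lente* law, at best $R\simeq1/(2\Delta T)^2$.

This term disappears when the light shift is locked to the mismatch. For $\Delta-E=O(\epsilon)$, the function $\Phi[0]$ has order two, and Eq. (14) gives

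$$
h=\frac{2\dot W-W^2+2i(\Delta-E)W}{4\Delta^2}+O(\epsilon^3).
$$

Consequently

$$
R=\frac1{16\Delta^4}\int p\left[(2\dot W-W^2)^2+4(\Delta-E)^2W^2\right]dt+O(\epsilon^5). \tag{16}
$$

The suppression is now of fourth order, and it tolerates an error of order $1/T$ in the locking.

Set $E=\Delta$, and introduce $x=\exp(-\int_0^\tau w\,d\tau')$ and $u(x)=xw^2$. Then $du/dx=w^2-2\,dw/d\tau$ and $\epsilon T\to\int_0^1\sqrt{x/u}\,dx$. Equation (16) becomes

$$
(\Delta T)^4R\to J[u]. \tag{17}
$$

Our conditions on $w$ do not raise the infimum of $J$. They hold whenever $u$ is smooth and positive inside the interval, proportional to $x$ near $0$, and proportional to $x\,[\ln(1/x)]^{4/3}$ near $1$. The last form corresponds to $w\propto\tau^2$.

To approximate a general $u$, first replace it by its least concave majorant, which increases neither factor in $J$. Next replace it on end intervals of length $\ell$ by the forms just given, matching the value $u_\ell$ at each junction. The new pieces contribute $O(u_\ell^2/\ell)$ to the first integral in $J$. This tends to zero because $u'$ is square integrable. They contribute $O(\ell/\sqrt{u_\ell})$ to the second integral, which is $O(\sqrt\ell)$ by concavity. Smoothing in the interior changes $J$ arbitrarily little. Thus the upper limit of $(\Delta T)^4R_{\min}$ is at most $\kappa$.

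**No pump does better.** Take any pump with finite $T$, and define

$$
D(t)={\rm Re}\int_0^t\phi^*y\,dt'=C(t)+\int_0^t|y|^2dt'.
$$

Then $D(0)=0$, $D(\infty)=R$, $C\le D\le\sqrt R\le1$, and $\int|\dot D|dt\le\sqrt R$. Since $D$ is constant wherever $A$ is, it is a function of $x=A$. Its derivative is $-{\rm Re}(\phi^*y)/p$, so

$$
\int_0^1\left(\frac{dD}{dx}\right)^2dx\le\int|y|^2dt\le R. \tag{18}
$$

For $\xi>0$ let $q=\sqrt{A/(D+\xi)}$. From $|B|^2\le AC$ we have $q|B|\le A$, and similarly $q|\langle\psi|V|\chi\rangle|\le|\Delta|A$. The product $q\,{\rm Re}\,B$ vanishes at $t=0$ and at $t=\infty$. Integrating its derivative with Eq. (4) gives

$$
\frac12\int qp\,dt=\int q\dot D\,dt-\int q\,{\rm Im}\langle\psi|V|\chi\rangle\,dt-\int\dot q\,{\rm Re}\,B\,dt .
$$

After integration by parts, the first term on the right is

$$
\int_0^1\sqrt{(D+\xi)/x}\,dx-2\sqrt\xi\le2\sqrt{1+\xi}-2\sqrt\xi\le2 .
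$$

The second term is at most $|\Delta|T$. In the third, $|\dot qB|\le A|\dot q/q|\le p/2+|\dot D|/2\xi$. Therefore

$$
\frac12\int_0^1\sqrt{\frac x{D+\xi}}\,dx\le|\Delta|T+\frac52+\frac{\sqrt R}{2\xi}. \tag{19}
$$

Letting $\xi\to0$ shows that $R\neq0$. The choice $\xi=\sqrt R$ gives $R\ge1/[324(|\Delta|T+3)^4]$, which holds at every $T$.

For the sharp constant, consider any sequence of pumps with $R\to0$. Put $\xi=R^{5/8}$ and $u=(D+\xi)/\sqrt R$. By Eq. (18), $\int u'^2dx\le1$, and both end values of $u$ tend to zero. Multiplying Eq. (19) by $R^{1/4}$ gives

$$
\frac12\int_0^1\sqrt{x/u}\,dx\le R^{1/4}|\Delta|T+o(1).
$$

By the Arzelà-Ascoli theorem, every subsequence has a further subsequence along which $u$ converges uniformly. The limit $u_\infty\ge0$ vanishes at both ends and obeys $\int u_\infty'^2dx\le1$, by weak lower semicontinuity. Fatou's lemma and the definition of $\kappa$ then give $\liminf R^{1/4}|\Delta|T\ge\kappa^{1/4}$. If instead $R$ stays bounded away from zero, $(\Delta T)^4R$ diverges. This completes the proof of Eq. (11).

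The lower bound used only Eq. (4) and $\|V\|\le|\Delta|$. It therefore also holds with any number of additional long-lived levels under coherent control, and for time dependent $V$.

**The constant.** For $u=x(1-x)^{3/4}$, the two factors in $J$ are $3/5$ and $(4/5)^4$. Hence $\kappa\le768/3125<0.246$. This choice corresponds to the simple rule

$$
W\propto(1-A)^{3/8}, \tag{20}
$$

rounded at the ends as described above.

For a lower bound take $v=[x/(1-x)]^{1/8}$, whose variance on $(0,1)$ is

$$
\sigma^2=\frac{\pi/4}{\sin(\pi/4)}-\left[\frac{\pi/8}{\sin(\pi/8)}\right]^2=0.05769\ldots
$$

Hölder's inequality and an integration by parts give

$$
\int(xv')^{1/3}dx\le\left(\int\sqrt{x/u}\,dx\right)^{2/3}\left(\int uv'\,dx\right)^{1/3},\qquad\int uv'\,dx\le\sigma\left(\int u'^2dx\right)^{1/2}.
$$

The leftmost integral is $\frac12{\rm Beta}(\frac{25}{24},\frac58)=0.7767\ldots$. Hence $\kappa\ge(0.7767)^6/16\sigma^2>0.237$. The rule (20) is thus within 4% of the optimum.

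## VI. Effect of Doppler broadening

In a thermal cloud the mismatch has a probability density $\rho(\Delta)$. We assume that $\rho$ is continuous and positive at zero, and bounded by a multiple of $1/(\Gamma^2+\Delta^2)$. We will show that the least value of $\bar R=\int\rho R\,d\Delta$, over pumps with mean time at most $T$, satisfies

$$
\lim_{T\to\infty}T\bar R_{\min}=\frac\pi2\rho(0). \tag{21}
$$

Define $F(\Delta)=\int_0^\infty\phi^*y\,dt$. For ${\rm Im}\,\Delta\le0$ the evolution is dissipative, so $\int|y|^2dt\le1$. The integral up to time $t$ is entire in $\Delta$, and the remainder is at most $\sqrt{A(t)}$. Hence $F$ is bounded, analytic in the lower half plane, and continuous up to the real axis, where ${\rm Re}\,F=R$. Poisson's formula gives

$$
I(\eta)\equiv\int\frac{\eta^2R(\Delta)}{\eta^2+\Delta^2}\,d\Delta=\pi\eta F_\eta,\qquad F_\eta={\rm Re}\,F(-i\eta). \tag{22}
$$

At $\Delta=-i\eta$, the equation for $C$ in Eq. (4) acquires the term $-2\eta|\chi_g|^2$. Integrating the equations for $B$ and $C$ gives

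$$
\tfrac12-F_\eta=\eta\,{\rm Re}\int\psi_g^*\chi_g\,dt,\qquad2\eta\int|\chi_g|^2dt\le F_\eta .
$$

By Cauchy-Schwarz, $\frac14-F_\eta\le(\frac12-F_\eta)^2\le\eta TF_\eta/2$. Every pump therefore obeys

$$
I(\eta)\ge\frac{\pi\eta}{4+2\eta T}. \tag{23}
$$

Choose $\eta\propto T^{-3/4}$, so that the right side is asymptotic to $\pi/2T$. Since $R\le1$, the region $|\Delta|>L$ contributes at most $2\eta^2/L=o(1/T)$ to $I$. Thus $\int_{-L}^LR\,d\Delta\ge(\pi/2T)[1-o(1)]$ for every fixed $L$. Continuity of $\rho$ gives the lower bound in Eq. (21).

For the upper bound we use the pump (12). At $\Delta=-i\eta$, Eq. (15) gives ${\rm Re}\,h=W/2\eta+O(\epsilon^2)$. So, for each fixed $\eta$,

$$
I(\eta)=\frac{\pi\epsilon}2\int_0^1w\,dx+O(\epsilon^2).
$$

The leading term is independent of $\eta$, and therefore

$$
I(2\Gamma)-I(\Gamma)=\int\frac{3\Gamma^2\Delta^2R\,d\Delta}{(4\Gamma^2+\Delta^2)(\Gamma^2+\Delta^2)}=O(\epsilon^2).
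$$

It follows that the region $|\Delta|>L$ contributes only $O(\epsilon^2)$ to $I(\Gamma)$ and to $\bar R$. Letting $\epsilon\to0$ and then $L\to0$, we obtain

$$
T\bar R\to\frac\pi2\rho(0)\int_0^1w\,dx\int_0^1\frac{dx}w. \tag{24}
$$

The product of the two integrals tends to one as $w$ approaches a constant, which proves Eq. (21).

Pumping at a constant rate, as in *festina lente*, is therefore asymptotically optimal for a broad thermal cloud, including the prefactor. For the rule (20), the product in Eq. (24) is $64/55$. A single pump can thus bring the reabsorption by a condensate within 4% of Eq. (11), and that by the surrounding thermal cloud within 17% of Eq. (21).

## VII. Conclusion

We have found the limits on photon reabsorption in the loading scheme of Ref. [4]. Outside the laser field, a single dressed state improves on the Autler-Townes doublet and is optimal at high intensity. Inside the field, no completed transfer reduces the cross section below half its resonant value unless emitter and absorber are mismatched. With a sharp mismatch, locking the light shift to it lowers the reabsorption by a further factor of order $(\Delta T)^2$ relative to *festina lente*. The pumping time needed to reach a given $R$ then grows as $R^{-1/4}$ instead of $R^{-1/2}$.

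The fourth-power law requires the mismatch and the light shift to be defined to within about $1/T$. It is suited to a uniformly illuminated condensate that subtends a small solid angle at the pumping region. The pump must also begin at a detuning and intensity much larger than their final values, so other excited levels will limit it in a real atom. If the whole cloud can be kept out of the light, the pump of Sec. III is the appropriate choice.

Our results concern single scattering by independent three-level atoms. Multiple scattering, bosonic stimulation and light-assisted collisions are not included. Equations (9), (10), (19) and (23) hold for all parameters, but the optima in Secs. III, V and VI are asymptotic. We have not determined the best pulse at finite $\Delta T$, or a closed form for $\kappa$.

## References

[1] M. Holland, K. Burnett, C. Gardiner, J. I. Cirac, and P. Zoller, Phys. Rev. A **54**, R1757 (1996).

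[2] N. P. Robins, C. Figl, M. Jeppesen, G. R. Dennis, and J. D. Close, Nature Phys. **4**, 731 (2008).

[3] C.-C. Chen *et al.*, Nature **606**, 683 (2022).

[4] S. Bhongale and M. Holland, Phys. Rev. A **62**, 043604 (2000).

[5] J. I. Cirac, M. Lewenstein, and P. Zoller, Europhys. Lett. **35**, 647 (1996).

[6] Y. Castin, J. I. Cirac, and M. Lewenstein, Phys. Rev. Lett. **80**, 5305 (1998).

[7] S. Wolf, S. J. Oliver, and D. S. Weiss, Phys. Rev. Lett. **85**, 4249 (2000).

[8] A. Urvoy, Z. Vendeiro, J. Ramette, A. Adiyatullin, and V. Vuletić, Phys. Rev. Lett. **122**, 203202 (2019).

[9] A. R. Gorges, A. J. Foxley, D. M. French, C. M. Ryan, and J. L. Roberts, arXiv:physics/0607215.

[10] J. I. Cirac and M. Lewenstein, Phys. Rev. A **53**, 2466 (1996).

[11] L. Santos, F. Floegel, T. Pfau, and M. Lewenstein, Phys. Rev. A **63**, 063408 (2001).

[12] M. Fleischhauer, A. Imamoglu, and J. P. Marangos, Rev. Mod. Phys. **77**, 633 (2005).

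[13] G. Morigi, J. Eschner, and C. H. Keitel, Phys. Rev. Lett. **85**, 4458 (2000).

[14] A. V. Gorshkov, A. André, M. D. Lukin, and A. S. Sørensen, Phys. Rev. A **76**, 033804 (2007); **76**, 033805 (2007).

[15] R. H. Lehmberg, Phys. Rev. A **2**, 883 (1970).

[16] N. Rosen and C. Zener, Phys. Rev. **40**, 502 (1932); S. L. McCall and E. L. Hahn, Phys. Rev. Lett. **18**, 908 (1967).
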